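\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Card}{Card}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Kaneko's independence criterion\\ for sparse series in Pisot and Salem bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta$ be a Pisot or Salem number. Kaneko proved a criterion for the algebraic and linear independence of the values at $\beta^{-1}$ of sparse power series that need not be lacunary. We give a short, self-contained proof of the full criterion. It consists of a norm estimate and one counting inequality. We also derive Kaneko's applications. In addition, the same norm estimate shows that the numbers
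\[
\sum_{m=1}^{\infty}\beta^{-\lfloor \exp((\log m)^{1+y})\rfloor}\qquad(y>0)
\]
are algebraically independent. Kaneko proved this for $y\geq1$ and left the full range open.
\end{abstract}

\section{Introduction}
We write $\N$ for the set of nonnegative integers, and $\lfloor x\rfloor$, $\lceil x\rceil$ for the floor and ceiling of $x$. The symbols $O,o,\ll,\asymp,\sim$ are used in the standard way. The letter $\beta$ always denotes a Pisot or Salem number, that is, a real algebraic integer greater than $1$ whose other conjugates lie in the closed unit disc.

Consider a series $\sum_m X^{\nu(m)}$ with increasing exponents $\nu(m)\in\N$. It is called lacunary when $\liminf \nu(m+1)/\nu(m)>1$. By a theorem of Corvaja and Zannier \cite{CZ}, a lacunary series takes transcendental values at the nonzero algebraic points of the open unit disc. Algebraic independence of such values is known for very fast exponents such as $\lfloor x\,m!\rfloor$ (Shiokawa \cite{Sh}), and for exponents such as $k^m$, where Mahler's method applies (Nishioka \cite{Ni}).

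These results do not reach exponents such as $\lfloor m^{\log m}\rfloor$, for which the ratio $\nu(m+1)/\nu(m)$ tends to $1$. Kaneko treated them at the point $\beta^{-1}$, first for integral $\beta$ \cite{K12} and then in general \cite{K19}. The main theorem of \cite{K19} is a criterion from which all the independence results of that paper are derived. It is Theorem~\ref{thm:crit} below, and our purpose is to prove it simply.

Section~2 reviews the earlier method and records what we take from it. Section~3 states the results on explicit numbers, and Section~4 the criteria. The former are deduced from the latter in Section~5, and the criteria are proved in Section~6. The whole proof of Kaneko's criterion is in Sections~6.1 and~6.2, which do not depend on Section~5. No result of the cited papers is used in any proof.

\section{Earlier results related to the numbers of nonzero digits}
For a power series $f(X)=\sum_n t_nX^n$ and a set $\cA\subset\N$, put
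\[
S(f):=\{n\in\N\mid t_n\neq0\},\qquad \lambda(\cA;R):=\Card(\cA\cap[0,R)).
\]
Let $\mathcal P$ be the set of power series that are not polynomials and whose coefficients are bounded nonnegative integers.

If $f\in\mathcal P$ and $f(\beta^{-1})$ is algebraic, then $S(f)$ cannot be very thin. Results of this kind were obtained by Erd\H{o}s \cite{Er} for integral bases and by Bailey, Borwein, Crandall and Pomerance \cite{BBCP} for base $2$. For general $\beta$, Kaneko \cite{K16} proved that $\lambda(S(f);N)\gg(N/\log N)^{1/D}$, where $D$ is the degree of $f(\beta^{-1})$ over $\Q(\beta)$.

The proof of the criterion in \cite{K19} develops the method of \cite{BBCP}. A polynomial relation is expanded as $\sum c_n\beta^{-n}=0$, and the number of large normalized tails of this series is bounded from both sides. The upper bound is a first moment estimate. The lower bound passes through two nested families of intervals, each thinned twice, and a backward induction on the tails. The argument takes ten lemmas, four of which refer to \cite{K12} for their proofs, and it uses the theorem of \cite{K16}.

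Criteria that allow unbounded coefficients were given by Kaneko \cite{K17} and, for three series of which two share a support, by Kaneko, Oshima and Tsurumaki \cite{KOT}. Also close to our subject is the work of Kaneko, Suzuki and Tachiya \cite{KST}. They extend an irrationality criterion of Erd\H{o}s to Pisot and Salem bases, again by comparing two counts of tails.

We do not count tails. We use the fact that a tail is exactly zero when it begins with a long run of zero coefficients. This leads directly to the inequality \eqref{eq:key}, which contradicts the assumptions of the criterion. The moment estimate, the nested families, the induction and the appeal to \cite{K16} all become unnecessary.

Several ingredients are inherited. The norm argument of Lemma~\ref{lem:tail} is standard and appears in similar forms in \cite{K19,KOT,KST}. From \cite{K12,K19} we take the lexicographically leading monomial, the division of the other monomials into two classes, and the device of adding an element of the sparsest support to produce a positive coefficient. Working in the gaps of the support of the terms of unknown sign goes back to \cite{Er}; see also \cite{KST}. The greedy estimates for gaps of sumsets in Section~5 follow \cite{K12,K19}, and \cite{K19} credits Daniel \cite{Da} in this connection. The repeated replacement in the proof of Theorem~\ref{thm:all} is modelled on polynomial division and the counting of standard monomials in the theory of Gr\"obner bases.

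\section{Main results}
\subsection{Results on algebraic independence}
Let $\Theta$ be the set of real pairs $(y,z)$ with $y>0$, or with $y=0$ and $z>0$. For $(y,z)\in\Theta$ put
\begin{gather*}
\varphi(y,z;R):=\exp\bigl((\log R)^{1+y}(\log\log R)^z\bigr)\qquad(R\ge3),\\
\xi(y,z;X):=1+\sum_{m\geq3}X^{\lfloor\varphi(y,z;m)\rfloor}.
\end{gather*}
For $y>0$ put $\xi(y;X):=1+\sum_{m\geq1}X^{\lfloor\exp((\log m)^{1+y})\rfloor}$. The values of $\xi(y;X)$ and $\xi(y,0;X)$ at $\beta^{-1}$ differ by an algebraic number, so they are interchangeable in questions of algebraic independence.

\begin{thm}[{\cite[Theorem 3.1]{K19}}]\label{thm:one}
The numbers $\xi(y;\beta^{-1})$, $y\geq1$, are algebraically independent.
\end{thm}

Kaneko also proved that any two of the numbers $\xi(y,z;\beta^{-1})$ are algebraically independent \cite[Theorem 3.2]{K19}. He noted that the extension of Theorem~\ref{thm:one} to $y>0$ was unknown even for integral $\beta$. The next theorem, which to our knowledge is new, contains both statements.

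\begin{thm}\label{thm:all}
The numbers $\xi(y,z;\beta^{-1})$, $(y,z)\in\Theta$, are algebraically independent.
\end{thm}

Let $m_0\in\N$. We call a function $a:[m_0,\infty)\to[0,\infty)$ \emph{admissible} if it satisfies the following two conditions:
\begin{enumerate}
\item The ratio $\log a(R)/\log R$ is ultimately increasing and tends to infinity.
\item For each $\varepsilon>0$ and all large $R$, the derivative $(\log a)'(R)$ exists and is less than $R^{-1+\varepsilon}$.
\end{enumerate}
We write $b$ for the inverse function of $a$ near infinity, and we put $\xi_a(X):=1+\sum_{m\geq m_0}X^{\lfloor a(m)\rfloor}$. Every $a=\varphi(y,z;\cdot)$ is admissible, since the ratio in the first condition is $(\log R)^y(\log\log R)^z$ and $(\log a)'(R)$ is asymptotic to $(1+y)/R$ times this ratio.

Let $\mathcal F$ be the set of $f\in\mathcal P$ such that $\lambda(S(f);R)=R^{o(1)}$ and, for some constant $C$, the set $S(f)$ meets $[R,CR]$ for all large $R$.

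\begin{thm}\label{thm:pair}
Let $a$ be admissible, and let $f\in\mathcal F$ satisfy $\log\lambda(S(f);R)=o(\log b(R))$. Then $\xi_a(\beta^{-1})$ and $f(\beta^{-1})$ are algebraically independent.
\end{thm}

In particular one may take $f=\sum_m X^{\lfloor u(m)\rfloor}$, where $u(R)$ and $\lfloor u(m)\rfloor$ are ultimately strictly increasing, $u(R+1)/u(R)$ is ultimately bounded, and the inverse $v$ of $u$ satisfies $\log v=o(\log b)$. This is \cite[Theorem 4.2]{K19}. By \eqref{eq:inverse} below, it includes the case $a=\varphi(y,z;\cdot)$ and $u(R)=x^R$ with $x>1$, which is \cite[Theorem 3.5]{K19}.

\subsection{Results on linear independence}
Put $\gamma(\rho;X):=\sum_{m\geq0}X^{\lfloor m^\rho\rfloor}$ and $G_k(x):=(1-x)^k+(k-1)x-1$.

\begin{thm}[{\cite[Theorem 3.7]{K19}}]\label{thm:lin}
Let $A$ be a positive integer, and let $\rho>A$ satisfy $G_A(1/\rho)<0$. Then for every $f\in\mathcal F$ the numbers
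\[
\gamma(\rho;\beta^{-1})^{k_1}f(\beta^{-1})^{k_2}\qquad(k_1,k_2\in\N,\ k_1\leq A)
\]
are linearly independent over $\Q(\beta)$.
\end{thm}

The range of $\rho$ is the same as in \cite{K19}. For $A\leq3$ it is $\rho>A$, since $G_1=-x$, $G_2=-x(1-x)$ and $G_3=-x(1-3x+x^2)$. For $A\geq4$, the function $G_A$ is strictly convex on $[0,1]$, with $G_A(0)=0$, $G_A'(0)=-1$ and $G_A(1/A)\geq(3/4)^4-1/4>0$. So it has a single zero $\sigma_A$ in $(0,1)$, this zero is less than $1/A$, and the range is $\rho>\sigma_A^{-1}$.

\section{Criteria for algebraic and linear independence}
For a nonempty set $\cA\subset\N$ and $R>\min\cA$, let $\theta(R;\cA)$ be the largest element of $\cA$ less than $R$. If $0\in\cA$, put
\[
\Delta(\cA;R):=\max_{0<x\leq R}\bigl(x-\theta(x;\cA)\bigr).
\]
This is the length of the longest of the pieces into which $\cA$ cuts $[0,R]$.

Given $f_1,\dots,f_r\in\mathcal P$, write $S_i:=S(f_i)$ and $\lambda_i(R):=\lambda(S_i;R)$. For $\bk=(k_1,\dots,k_r)\in\N^r$ put $|\bk|:=k_1+\dots+k_r$ and
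\[
f^{\bk}:=\prod_{i=1}^r f_i^{k_i},\qquad
\lambda^{\bk}(R):=\prod_{i=1}^r\lambda_i(R)^{k_i},\qquad
T(\bk):=k_1S_1+\dots+k_rS_r.
\]
Here $kS$ is the set of sums of $k$ elements of $S$, repetitions allowed, and $0S=\{0\}$. The coefficients of the $f_i$ are nonnegative, so $T(\bk)=S(f^{\bk})$. Clearly
\begin{equation}\label{eq:count}
\lambda(T(\bk);R)\leq\lambda^{\bk}(R).
\end{equation}

\begin{thm}[Kaneko's criterion {\cite[Theorem 4.1]{K19}}]\label{thm:crit}
Let $A\geq1$ and $r\geq2$ be integers. Suppose that the power series $f_1,\dots,f_r$ satisfy the following four assumptions, where $R\to\infty$.
\begin{enumerate}
\item Each $f_i$ belongs to $\mathcal P$.
\item For every $\bk\in\N^r$, with $k_1\leq A-1$ if $r=2$ and $k_1\leq A$ if $r\geq3$,
\[
R-\theta\bigl(R;T(k_1,\dots,k_{r-2},k_{r-1}+1,0)\bigr)=o\bigl(R/\lambda^{\bk}(R)\bigr).
\]
\item We have $\lambda_1(R)=o(R^{1/A-\delta})$ for some $\delta>0$, and $\lambda_i(R)=o(\lambda_{i-1}(R)^{\varepsilon})$ for $2\leq i\leq r$ and every $\varepsilon>0$.
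\item For some constant $C$, the set $S_r$ meets $[R,CR]$ for all large $R$.
\end{enumerate}
Then the numbers $f^{\bk}(\beta^{-1})$, where $\bk\in\N^r$ and $k_1\leq A$, are linearly independent over $\Q(\beta)$.
\end{thm}

After clearing denominators, a linear dependence over $\Q(\beta)$ takes the form
\begin{equation}\label{eq:rel}
\sum_{\bk\in\Lambda}A_{\bk}f^{\bk}(\beta^{-1})=0,\qquad A_{\bk}\in\Z[\beta]\setminus\{0\},
\end{equation}
where $\Lambda\subset\N^r$ is finite and nonempty. The second criterion says that, for very sparse series, no monomial in such a relation has a point of its support far from the supports of all the others.

\begin{thm}\label{thm:near}
Let $f_1,\dots,f_r\in\mathcal P$ satisfy $f_i(0)\neq0$ and $\lambda_i(R)=R^{o(1)}$. Suppose that \eqref{eq:rel} holds, and let $\bg\in\Lambda$. If $N$ is large, then every $M\in T(\bg)\cap[0,N)$ lies within $\sqrt N$ of an element of $T(\bh)$ for some $\bh\in\Lambda\setminus\{\bg\}$.
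\end{thm}

\section{Proof of main results}
Let $\cA,\cB\subset\N$ contain $0$. Subtracting from $x$ the largest element of $\cA$ below it, and then doing the same to the remainder with $\cB$, we see that
\begin{equation}\label{eq:compose}
\Delta(\cA+\cB;R)\leq\Delta\bigl(\cB;\Delta(\cA;R)\bigr).
\end{equation}
Suppose for each $i$ that $0\in S_i$, that $q_i\geq1$, and that $\Delta(S_i;R)\leq R/q_i$ for $L\leq R\leq N$. Since $\Delta$ is nondecreasing in $R$, induction on $|\bk|$ gives
\begin{equation}\label{eq:greedy}
\Delta(T(\bk);N)\leq N\prod_{i=1}^r q_i^{-k_i}\quad\text{whenever the right side is at least }L.
\end{equation}

\subsection{Proof of results on algebraic independence}
Let $a$ be admissible and $S=S(\xi_a)$. For large $m$, with $E=\log a(m)/\log m$, we have $a(m+1)\geq(m+1)^E\geq a(m)+1$. Hence $\xi_a\in\mathcal P$ and $\lambda(S;R)\sim b(R)=R^{o(1)}$. For large $x$, take the integer $m$ with $b(x)-1\leq m<b(x)$. By the mean value theorem,
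\begin{equation}\label{eq:gap}
x-\theta(x;S)\leq1+x-a(m)\leq1+x\log\frac{x}{a(m)}\leq1+x\,(\log a)'(t)
\end{equation}
for some $t\in[b(x)-1,b(x)]$. If $a=\varphi(y,z;\cdot)$, then $a(b(R))=R$ gives $\log\log b(R)\asymp\log\log R$, and therefore
\begin{equation}\label{eq:inverse}
\log b(R)\asymp(\log R)^{1/(1+y)}(\log\log R)^{-z/(1+y)}.
\end{equation}
Below, $N$ tends to infinity, and we abbreviate
\[
w_i:=\log\lambda_i(N),\qquad w(\bk):=k_1w_1+\dots+k_rw_r=\log\lambda^{\bk}(N).
\]

The proofs of Theorems~\ref{thm:one} and~\ref{thm:all} start in the same way. Let $f_i=\xi(y_i,z_i;X)$, where the pairs $(y_1,z_1),\dots,(y_r,z_r)\in\Theta$ are strictly increasing in the lexicographic order. By \eqref{eq:inverse} we have $w_1=o(\log N)$, $w_i=o(w_{i-1})$ for $i\ge2$, and $\log\log N=o(w_r)$. Suppose that a relation \eqref{eq:rel} holds, and let $\bg$ be the lexicographically greatest element of $\Lambda$. For large $N$ we have
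\begin{equation}\label{eq:drop}
\sum_{i=1}^r\kappa_i(g_i-h_i)w_i\geq\frac{w_r}{3}\geq1
\qquad\bigl(\bh\in\Lambda\setminus\{\bg\},\ \tfrac12\leq\kappa_i\leq1\bigr),
\end{equation}
because the first nonzero term is positive and dominates the later ones.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Here $z_i=0$ and $y_i\geq1$, so the inverse functions are $b_i(R)=\exp((\log R)^{\alpha_i})$ with $\alpha_i=1/(1+y_i)\leq1/2$. By \eqref{eq:gap}, $\Delta(S_i;R)\ll R(\log R)/b_i(R)$ for large $R$. Put $L=N\exp(-|\bg|\sqrt{\log N})$. For $L\leq R\leq N$ we have
\[
\log b_i(N)-\log b_i(R)\ll(\log N)^{\alpha_i-1}\sqrt{\log N}\leq1 .
\]
Thus \eqref{eq:greedy} applies with $q_i=\lambda_i(N)/(\log N)^2$ and gives
\[
\Delta(T(\bg);N)\leq N(\log N)^{2|\bg|}e^{-w(\bg)}.
\]
By Theorem~\ref{thm:near}, every point of $(0,N/2]$ lies within $\Delta(T(\bg);N)+\sqrt N$ of one of the sets $T(\bh)\cap[0,N)$ with $\bh\in\Lambda\setminus\{\bg\}$. These sets have $O(e^{w(\bg)-w_r/3})$ elements, by \eqref{eq:count} and \eqref{eq:drop}. Hence
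\[
N\ll N(\log N)^{2|\bg|}e^{-w_r/3}+N^{1/2+o(1)}=o(N),
\]
a contradiction.
\end{proof}

For general parameters, the loss in the greedy estimate can exceed the gain $e^{w_r/3}$. We shall therefore apply Theorem~\ref{thm:near} many times. This calls for a gap estimate that is uniform in $\bk$.

\begin{lem}\label{lem:gaps}
Let $f_i=\xi_{a_i}$ with $a_1,\dots,a_r$ admissible, and let $0<\varepsilon<1/3$. For all large real $N$, and all $\bk\in\N^r$ with $w(\bk)\leq\varepsilon\log N$,
\[
\Delta(T(\bk);N)\leq Ne^{-(1-3\varepsilon)w(\bk)}.
\]
\end{lem}

\begin{proof}
The ratio $\log b_i(x)/\log x$ ultimately decreases to $0$. Hence $x/b_i(x)^{1-\varepsilon}$ ultimately increases to infinity, and $b_i(R)\geq b_i(N)^{1-\varepsilon}$ for $N^{1-\varepsilon}\leq R\leq N$. For these $R$, \eqref{eq:gap} gives
\[
\Delta(S_i;R)\ll R/b_i(R)^{1-\varepsilon}\leq R/b_i(N)^{1-2\varepsilon}.
\]
Now apply \eqref{eq:greedy} with $L=N^{1-\varepsilon}$ and $q_i=\lambda_i(N)^{1-3\varepsilon}$.
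\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $W=\sqrt{w_1\log N}$, so that $w_1=o(W)$ and $W=o(\log N)$. Define $\bn\in\N^r$ by $n_i=\lfloor W/w_i\rfloor$. Then $n_iw_i\sim W$ for each $i$, and Lemma~\ref{lem:gaps} gives
\begin{equation}\label{eq:dense}
\Delta(T(\bn);N)\leq Ne^{-(r-o(1))W}.
\end{equation}

Start with $\bk=\bn$ and any $m\in T(\bn)\cap[0,N/2)$. As long as $k_i\geq g_i$ for all $i$, perform the following step. Write $m=M+m'$ with $M\in T(\bg)$ and $m'\in T(\bk-\bg)$. By Theorem~\ref{thm:near}, choose $\bh\in\Lambda\setminus\{\bg\}$ and $M'\in T(\bh)$ with $|M'-M|\leq\sqrt N$. Replace $m$ by $M'+m'$ and $\bk$ by $\bk-\bg+\bh$. Then again $m\in T(\bk)$.

By \eqref{eq:drop}, a step lowers each of the quantities
\[
w(\bk),\qquad w(\bk)-\tfrac12k_jw_j\quad(1\leq j\leq r)
\]
by at least $1$. So there are at most $w(\bn)\leq\log N$ steps, and $m$ moves by at most $\sqrt N\log N$ in all. In particular $m$ stays below $N$, as Theorem~\ref{thm:near} requires. At the end $k_j<g_j$ for some $j$, whence
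\[
w(\bk)\leq w(\bn)-\tfrac12n_jw_j+\tfrac12g_jw_j=\bigl(r-\tfrac12+o(1)\bigr)W.
\]
At most $(1+rW)^r=e^{o(W)}$ vectors $\bk$ satisfy this bound. By \eqref{eq:count}, the final values of $m$ therefore form a set of at most $e^{(r-1/2+o(1))W}$ points. By \eqref{eq:dense}, every point of $(0,N/2]$ lies within
\[
\Delta(T(\bn);N)+\sqrt N\log N\leq Ne^{-(r-o(1))W}
\]
of this set. Hence $N/2\leq Ne^{-(1/2-o(1))W}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Apply Theorem~\ref{thm:crit} with $r=2$, $f_1=\xi_a$, $f_2=f$ and arbitrary $A$. Assumptions 1, 3 and 4 are immediate. Assumption 2 holds because Lemma~\ref{lem:gaps}, applied to $f_1$ alone with small $\varepsilon$, gives
\[
\Delta((k_1+1)S_1;R)\leq R/\lambda_1(R)^{k_1+1/2}=o\bigl(R/\lambda^{\bk}(R)\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of results on linear independence}
\begin{proof}[Proof of Theorem~\ref{thm:lin}]
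Apply Theorem~\ref{thm:crit} with $r=2$, $f_1=\gamma(\rho;X)$ and $f_2=f$. Since $\lambda_1(R)\sim R^{1/\rho}$ and $\rho>A$, only assumption 2 needs proof. The mean value theorem gives $\Delta(S_1;R)\ll R^{1-1/\rho}$ for $R\geq1$. Put $k=k_1+1\leq A$. By \eqref{eq:compose},
\[
\Delta(kS_1;R)\,\frac{\lambda^{\bk}(R)}{R}\ll R^{(1-1/\rho)^k+(k-1)/\rho-1+o(1)}=R^{G_k(1/\rho)+o(1)}.
\]
On $[0,1]$ we have $G_{j+1}(x)-G_j(x)=x(1-(1-x)^j)\geq0$. Thus $G_k(1/\rho)\leq G_A(1/\rho)<0$, and assumption 2 follows.
\end{proof}

\section{Proof of the criteria}
\subsection{Vanishing of tails}
Let $f_1,\dots,f_r\in\mathcal P$ satisfy \eqref{eq:rel}. Put $D:=\max_{\bk\in\Lambda}|\bk|$, and define $c_n\in\Z[\beta]$ by
\[
\sum_{\bk\in\Lambda}A_{\bk}f^{\bk}(X)=\sum_{n\geq0}c_nX^n,\qquad\text{so that}\qquad\sum_{n\geq0}c_n\beta^{-n}=0.
\]
The $f_i$ have bounded coefficients, so $c_n$ and all its conjugates are $O((n+1)^D)$. Let $N$ be large and put $K:=\lceil(\log N)^2\rceil$. Then $\beta^{-K}$ tends to zero faster than any power of $1/N$. Uniformly for integers $0\leq x\leq2N$,
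\begin{equation}\label{eq:tail}
\sum_{n\geq x+K}|c_n|\beta^{x-n}\ll\beta^{-K}\sum_{j\geq0}(3N+j)^D\beta^{-j}\ll N^D\beta^{-K}.
\end{equation}

\begin{lem}\label{lem:tail}
Let $N$ be large and $0\leq x\leq2N$. If $c_x=\dots=c_{x+K-1}=0$, then $\sum_{n\geq x}c_n\beta^{-n}=0$.
\end{lem}

\begin{proof}
The number
\[
Y:=\sum_{n\geq x}c_n\beta^{x-n}=-\sum_{n<x}c_n\beta^{x-n}
\]
lies in $\Z[\beta]$. The first expression and \eqref{eq:tail} give $|Y|\ll N^D\beta^{-K}$. Every embedding $\sigma$ of $\Q(\beta)$ other than the identity has $|\sigma(\beta)|\leq1$, so the second expression gives $|\sigma(Y)|\ll N^{D+1}$. The norm of $Y$ is thus a rational integer of absolute value at most $N^{O(1)}\beta^{-K}<1$. Hence $Y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}
Replacing $f_i$ by $1+f_i$ preserves the assumptions and gives an equivalent conclusion. So we may assume that $0\in S_i$ for all $i$, and then $T(\bk)$ grows with each $k_i$.

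Suppose that \eqref{eq:rel} holds with $k_1\leq A$ for all $\bk\in\Lambda$. Let $\bg$ be the lexicographically greatest element of $\Lambda$. After multiplying the relation by $\pm(f_2\cdots f_r)(\beta^{-1})$, we may assume that $A_{\bg}>0$ and $g_2,\dots,g_r\geq1$. Let $\Lambda'$ be the set of $\bk\in\Lambda$ that differ from $\bg$ in at least one of the first $r-1$ coordinates, and put
\[
U:=T(g_1,\dots,g_{r-1},g_r-1),\qquad V:=\bigcup_{\bk\in\Lambda'}T(\bk).
\]
Then $0\in U\subset U+S_r=T(\bg)$, and $T(\bk)\subset U\cup V$ for every $\bk\in\Lambda\setminus\{\bg\}$. Consequently, for $n\notin U\cup V$,
\begin{equation}\label{eq:sign}
c_n\geq A_{\bg}\ \text{ if }n\in T(\bg),\qquad c_n=0\ \text{ otherwise.}
\end{equation}
We claim that every large integer $N$ satisfies
\begin{equation}\label{eq:key}
N\leq 2CK\,\lambda(T(\bg);N)+\lambda(V;N)\,\Delta(U;N).
\end{equation}

Cut $[0,N)$ at the points of $U\cup V$ into intervals $[p,q)$. Each has length at most $\Delta(U;N)$, so those with $p\in V$ contribute at most the last term of \eqref{eq:key}. It suffices to show that those with $p\in U$ satisfy
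\begin{equation}\label{eq:piece}
q-p\leq2CK\Card\bigl(T(\bg)\cap[p,q)\bigr).
\end{equation}
As $p\in T(\bg)$, we may assume that $q-p>2CK$. Assumption 4 then provides $s\in S_r$ with $K<(q-p)/(2C)\leq s\leq(q-p)/2$. The point $M:=p+s$ lies in $T(\bg)$, and $M+K\leq q$. By \eqref{eq:sign} and \eqref{eq:tail}, every integer $x\in(p,M]$ satisfies
\[
\beta^M\sum_{n\geq x}c_n\beta^{-n}\geq A_{\bg}-\sum_{n\geq M+K}|c_n|\beta^{M-n}>0.
\]
By Lemma~\ref{lem:tail} and \eqref{eq:sign}, the interval $(p,M)$ therefore contains no $K$ consecutive integers outside $T(\bg)$. Hence $s\leq K\Card(T(\bg)\cap[p,M))$. This proves \eqref{eq:piece}, and with it \eqref{eq:key}.

It remains to see that the right side of \eqref{eq:key} is $o(N)$ along some sequence of $N$. By \eqref{eq:count}, assumption 3 and $g_1\leq A$, we have $\lambda(T(\bg);N)\leq N^{1-A\delta+o(1)}$. So the first term is $o(N)$, and we are done if $\Lambda'$ is empty.

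Otherwise $g_{r-1}\geq1$, also when $r=2$. Put $\be:=(g_1,\dots,g_{r-2},g_{r-1}-1,D)$. Every $\bk\in\Lambda'$ is lexicographically at most $\be$, so $\lambda(V;N)\ll\lambda^{\be}(N)$ by \eqref{eq:count} and assumption 3. The set $U\subset T(\bg)$ has density zero, so the sequence $N-\theta(N;U)$ is unbounded. At each of the infinitely many integers $N$ where it reaches a new maximum,
\[
\Delta(U;N)=N-\theta(N;U)\leq N-\theta\bigl(N;T(g_1,\dots,g_{r-1},0)\bigr)=o\bigl(N/\lambda^{\be}(N)\bigr).
\]
The last step is assumption 2 with $\bk=\be$, which is allowed because $g_1\leq A$. For these $N$ the second term of \eqref{eq:key} is also $o(N)$. This contradiction proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:near}}
Suppose that some $M\in T(\bg)\cap[0,N)$ is at distance greater than $\sqrt N$ from all the sets $T(\bh)$ with $\bh\in\Lambda\setminus\{\bg\}$. There is at least one such set, since $f^{\bg}(\beta^{-1})>0$, and it contains $0$. So $M>\sqrt N$.

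For $|n-M|\leq\sqrt N$, the number $c_n/A_{\bg}$ is the coefficient of $X^n$ in $f^{\bg}$. Since $\lambda(T(\bg);2N)=N^{o(1)}$, each of the intervals $[M-\sqrt N,M)$ and $(M,M+\sqrt N]$ contains $K$ consecutive integers $n$ with $c_n=0$. Let these two runs start at $x$ and $x'$. Applying Lemma~\ref{lem:tail} at both points, we get
\[
\sum_{x\leq n<x'}\frac{c_n}{A_{\bg}}\,\beta^{-n}=0.
\]
But every term is nonnegative, and the term with $n=M$ is positive. This is a contradiction.\qed

\end{document}
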